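\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\title{Cycle-factors with any number of prescribed lengths\\ in regular bipartite tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\eps}{\varepsilon}

\begin{document}

\maketitle

\begin{abstract}
Let $D$ be a $k$-regular bipartite tournament with $k$ sufficiently large. We prove that $D$ can be partitioned into any number of cycles of any prescribed even lengths, each at least $4$ and with sum $4k$, provided that at most two of these lengths are congruent to $2$ modulo $4$. The only exception is the blow-up $F_{4k}$ of the directed $4$-cycle, and ``two'' is best possible. The case of two cycles is due to Bessy and Thiebaut. We can also route a cycle through a given arc, or two cycles through two given vertices, which proves two conjectures of Zhang, Manoussakis and Song from 1994 for large $k$. Finally, when up to linearly many lengths are congruent to $2$ modulo $4$, we show that their number alone decides whether $D$ has the required partition.
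\end{abstract}

\section{Introduction}

All paths and cycles in this paper are directed. For standard terminology on digraphs we refer to~\cite{BJG09}.

A \emph{cycle-factor} of a digraph is a family of vertex-disjoint cycles covering all the vertices. In tournaments, the possible lengths of these cycles have been studied for a long time. Reid~\cite{R85} and Song~\cite{S93} treated two cycles in $2$-connected tournaments. K\"uhn, Osthus and Townsend~\cite{KO16} obtained $t$ cycles of prescribed lengths under a connectivity polynomial in $t$, and Kang and Kim~\cite{KK20} showed that a linear connectivity is enough.

The problem is more delicate when the number of cycles is unrestricted. Keevash and Sudakov~\cite{KS09} proved that a large, nearly regular tournament contains disjoint cycles of any prescribed lengths, if a bounded number of vertices may stay uncovered. Li and Molla~\cite{LM19} proved that a large regular tournament of order divisible by $3$ can be partitioned into cycles of length $3$.

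\medskip

We consider \emph{$k$-regular bipartite tournaments}, the orientations of $K_{2k,2k}$ in which all in-degrees and out-degrees equal $k$. One of them is $F_{4k}$, obtained from a cycle of length $4$ by replacing each vertex with $k$ independent copies. All its cycles have length divisible by $4$. Zhang, Manoussakis and Song~\cite{ZMS94} conjectured that every other $k$-regular bipartite tournament has a cycle-factor with two cycles of lengths $2p$ and $4k-2p$, whenever $2\le p\le k$. They proved the case $p=2$, Bai, Li and He~\cite{BLH14} proved the case $p=3$, and Bessy and Thiebaut~\cite{BT23} settled the conjecture.

Two stronger conjectures from~\cite{ZMS94} are restated as open in~\cite{BT23}. The first asks that a chosen one of the two cycles contain a given arc. The second asks that the two cycles contain two given vertices, one each. Both allow further exceptional families of digraphs. Recently Chang, Wang, Wei and Yan~\cite{CWWY26} found two complementary cycles of all lengths in regular multipartite tournaments with at least four large parts. In the bipartite case, we know of no earlier result on cycle-factors with more than two prescribed lengths.

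A \emph{list} is a sequence $L=(\ell_1,\dots,\ell_t)$ of even integers, each at least $4$, with sum $4k$. An \emph{$L$-cycle-factor} is a cycle-factor $(C_1,\dots,C_t)$ in which $C_i$ has length $\ell_i$. An integer is \emph{singly even} if it is congruent to $2$ modulo $4$, and a cycle is singly even if its length is. We write $s(L)$ for the number of singly even entries of $L$. This number is always even. Our main result is the following.

\begin{theorem}\label{theo:rooted}
There is an integer $k_0$ such that the following holds for $k\ge k_0$. Let $D$ be a $k$-regular bipartite tournament and let $L=(\ell_1,\dots,\ell_t)$ be a list with $t\ge2$ in which $\ell_3,\dots,\ell_t$ are divisible by $4$. If $D$ is isomorphic to $F_{4k}$, assume that $\ell_1$ and $\ell_2$ are divisible by $4$ as well.
\begin{itemize}
\item[(a)] For every arc $e$, there is an $L$-cycle-factor of $D$ with $e$ on $C_1$.
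\item[(b)] For any two distinct vertices $u$ and $v$, there is an $L$-cycle-factor of $D$ with $u$ on $C_1$ and $v$ on $C_2$.
\end{itemize}
\end{theorem}

For $t=2$, this proves both conjectures for large $k$, with $F_{4k}$ as the only exception. For $t=k$, it says that every large regular bipartite tournament can be partitioned into cycles of length $4$. When there are more singly even lengths, the answer depends on $D$, but through a single number.

\begin{theorem}\label{theo:parity}
There are $c>0$ and $k_0$ such that the following holds for $k\ge k_0$. Let $D$ be a $k$-regular bipartite tournament and let $L$ be a list with $s(L)\le ck$. Then $D$ has an $L$-cycle-factor if and only if some cycle-factor of $D$ contains at least $s(L)$ singly even cycles.
\end{theorem}

In particular, we determine all the lists to which the theorem of Bessy and Thiebaut extends when $k$ is large.

\begin{corollary}\label{cor:lists}
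Let $k$ be sufficiently large and let $L$ be a list. Every $k$-regular bipartite tournament not isomorphic to $F_{4k}$ has an $L$-cycle-factor if and only if $s(L)\le2$.
\end{corollary}

The theorem of~\cite{BT23} holds for all $k\ge 2$, whereas our results need $k$ to be large. Our proof does not use that theorem or its induction on the length. If $D$ is far from $F_{4k}$, we arrange one side of $D$ along the cycles at random, with a suitable bias, and insert the other side by Hall's theorem. If $D$ is close to $F_{4k}$, we find a few short cycles that correct all the imbalances, and then grow them. This division into two cases, together with the counting of backward arcs in an optimal partition into four classes, was used by Granet~\cite{G22} for Hamilton decompositions. Our exchange arguments follow an idea of Sauer and Spencer~\cite{SS78}.

Section~\ref{sec:def} fixes the notation. Section~\ref{sec:far} treats the digraphs far from $F_{4k}$, and Section~\ref{sec:frames} reduces the other case to a problem on short cycles. The theorems are proved in Section~\ref{sec:thm}, and Section~\ref{sec:cr} discusses what remains open.

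\section{Definitions and Notations}\label{sec:def}

\paragraph*{Generic definitions}
We write $x\to y$ when $xy$ is an arc, and $N^+(x)$ and $N^-(x)$ for the out- and in-neighborhood of $x$. Disjoint always means vertex-disjoint. Besides Hall's theorem, we use only Azuma's inequality~\cite{AS16}: if a martingale has $N$ steps, each of absolute value at most $\Delta$, then its final and initial values differ by more than $\lambda$ with probability at most $2\exp(-\lambda^2/(2N\Delta^2))$.

We fix the constants
\[
\theta=10^{-3},\qquad \delta=10^{-6},\qquad \eps=\delta^2,\qquad \alpha=\eps/8,
\]
and $k$ is assumed to be sufficiently large in all the proofs.

\paragraph*{Bipartite tournaments and distance}
Let $D$ be a $k$-regular bipartite tournament with sides $S$ and $T$. For two vertices $x,x'$ on the same side, put
\[
X(x,x')=N^+(x)\cap N^-(x')=N^+(x)\setminus N^+(x'),\qquad \rho(x,x')=|X(x,x')|.
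\]
All out-neighborhoods have size $k$, so $\rho(x,x')$ is half the size of the symmetric difference of $N^+(x)$ and $N^+(x')$. Hence $\rho$ is symmetric and satisfies the triangle inequality. We call it the \emph{distance}. By symmetry of $\rho$, every path of length $2$ lies in a $4$-cycle, and so does every arc. Counting the paths of length $2$ from $x$ gives $\sum_{x'}\rho(x,x')=k^2$. Moreover, for all $y,y'\in T$, possibly equal,
\begin{equation}\label{eq:codeg}
\bigl|\{(x,x')\in S^2 : y,y'\in X(x,x')\}\bigr|=(k-\rho(y,y'))^2,
\end{equation}
since $x$ ranges over $N^-(y)\cap N^-(y')$ and $x'$ over $N^+(y)\cap N^+(y')$.

We say that $D$ is \emph{extremal} if one of its sides contains at least $(1-\alpha)k$ vertices whose pairwise distances are at most $\alpha k$.

\section{From placements to cycle-factors}\label{sec:far}

This section settles the case where $D$ is not extremal.

\begin{lemma}\label{lem:far}
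There is $\eta>0$ such that the following holds for large $k$. Let $D$ be a $k$-regular bipartite tournament that is not extremal, and let $L=(\ell_1,\dots,\ell_t)$ be a list with $s(L)\le\eta k$. Let $e_1,\dots,e_r$ be disjoint arcs, where $0\le r\le\min\{2,t\}$. Then $D$ has an $L$-cycle-factor in which $C_i$ contains $e_i$ for all $i\le r$.
\end{lemma}

\begin{proof}
Put $\beta=\alpha^3/4$, $\gamma=10^{-4}\alpha\beta$, $\eta=\gamma^3/10$ and $q=\lceil\eta^{-2}\rceil$.

Let $G$ be the graph on $S$ in which two vertices are adjacent when their distance exceeds $\alpha k/2$. The vertices at distance at most $\alpha k/2$ from a given vertex have pairwise distances at most $\alpha k$, so there are fewer than $(1-\alpha)k$ of them. Thus every vertex of $G$ has at least $\alpha k$ neighbors in each $k$-subset of $S$, and any two vertices have at least $2\alpha k$ common neighbors.

Let $H$ be a disjoint union of directed cycles of lengths $\ell_1/2,\dots,\ell_t/2$, where length $2$ is allowed. Its vertices are called \emph{positions}. We number them $1,\dots,2k$, one cycle after another and following each cycle. A \emph{placement} is a bijection $\varphi:V(H)\to S$. For an arc $a=ij$ of $H$, put $X_\varphi(a)=X(\varphi(i),\varphi(j))$. If these $2k$ sets have distinct representatives, then inserting each representative into its arc yields an $L$-cycle-factor of $D$.

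To verify Hall's condition, we will compare a placement with the weights
\[
\kappa(y,y')=\sum_{(x,x')\,:\,y,y'\in X(x,x')}\frac1{k^2\rho(x,x')}\qquad(y,y'\in T).
\]

\begin{claim}\label{claim:kernel}
Every $U\subseteq T$ satisfies $\sum_{y,y'\in U}\kappa(y,y')\le |U|-\beta\min\{|U|,2k-|U|\}$.
\end{claim}

\begin{proof}
The function $\kappa$ is symmetric. Each $y$ lies in $X(x,x')$ for exactly $k^2$ pairs, so $\sum_{y'}\kappa(y,y')=1$. It is therefore enough to show that $\sum_{y\in W,\,y'\notin W}\kappa(y,y')\ge\beta|W|$ whenever $|W|\le k$.

Fix $y\in W$. If $k-\rho(y,y')\le\alpha k/2$, then $N^+(y')$ has at most $\alpha k/2$ vertices outside the $k$-set $N^-(y)$. Such vertices $y'$ have pairwise distances at most $\alpha k$, so there are fewer than $(1-\alpha)k$ of them. Hence at least $\alpha k$ vertices $y'\notin W$ satisfy $k-\rho(y,y')>\alpha k/2$. For each of them, \eqref{eq:codeg} gives
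\[
\kappa(y,y')\ge \frac{(k-\rho(y,y'))^2}{k^3}\ge\frac{\alpha^2}{4k}.
\]
The claim follows by summing.
\end{proof}

\begin{claim}\label{claim:random}
There is a placement $\varphi$ with the following properties.
\begin{itemize}
\item[(P1)] At most $5\gamma k$ arcs $a$ of $H$ satisfy $|X_\varphi(a)|<\gamma k$.
\item[(P2)] Each $y\in T$ lies in $X_\varphi(a)$ for at least $k/3$ arcs $a$.
\item[(P3)] For all $y,y'\in T$, the sum of $|X_\varphi(a)|^{-2}$ over the arcs $a$ with $y,y'\in X_\varphi(a)$ and $|X_\varphi(a)|\ge\gamma k$ is at most $\kappa(y,y')+\gamma/k$.
\item[(P4)] For all $x,x',z\in S$, there are at least $\beta k$ positions $i$ such that $\varphi(i)\in N_G(x)\cap N_G(x')$ and $\varphi$ maps every neighbor of $i$ in $H$ into $N_G(z)$.
\end{itemize}
\end{claim}

\begin{proof}
Cut $1,\dots,2k$ into \emph{blocks} of $2q$ consecutive positions, the last block being possibly shorter. Let $\sigma:V(H)\to S$ be a uniformly random bijection. Independently for each block $B$, choose a uniformly random $y\in T$, and let $(A,A')$ be $(N^-(y),N^+(y))$ or $(N^+(y),N^-(y))$ with equal probability.

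We define $\varphi$ on $B$ by rearranging $\sigma(B)$. The odd positions of $B$ receive the vertices of $\sigma(B)\cap A$, in the order given by $\sigma$, until positions or vertices run out. The even positions receive the vertices of $\sigma(B)\cap A'$ in the same way. The positions filled so far are \emph{regular}. The remaining vertices of $\sigma(B)$ go, in order, to the remaining positions.

The regular positions of $B$ are determined by the set $\{i\in B:\sigma(i)\in A\}$. This set is independent of $(A,A')$, because $|A|=k$ always. Given this set and $(A,A')$, the regular odd positions hold a uniformly random sequence of distinct vertices of $A$. Independently, the regular even positions hold such a sequence from $A'$.

Call an arc of $H$ \emph{regular} if its ends are regular positions of opposite parities in the same block. A pair $(x,x')$ is separated by $(N^-(y),N^+(y))$ for $\rho(x,x')$ vertices $y$ in each direction. So, conditionally on being regular, an arc is mapped to $(x,x')$ with probability
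\[
\frac{2\rho(x,x')}{4k}\cdot\frac1{k^2}=\frac{\rho(x,x')}{2k^3}.
\]

The number of irregular positions of $B$ is the absolute deviation of the hypergeometric variable $|\sigma(B)\cap A|$ from its mean. This variable has variance at most $q$. Hence the expected total number of irregular positions is at most $(2k/q)\sqrt q\le2\eta k$. At most $2k/q\le\eta k$ arcs join different blocks, and exactly $s(L)$ arcs have ends of equal parity. The expected number of irregular arcs is thus at most $6\eta k$. Consequently every function $f:S^2\to[0,M]$ satisfies
\begin{equation}\label{eq:mean}
\Bigl|\,\mathbb E\sum_{ij\in A(H)}f(\varphi(i),\varphi(j))-\frac1{k^2}\sum_{x,x'\in S}\rho(x,x')f(x,x')\Bigr|\le6\eta kM.
\end{equation}
We apply this to the quantities in (P1), (P2) and (P3), with $M=1$, $M=1$ and $M=(\gamma k)^{-2}$ respectively. The main term in~\eqref{eq:mean} is at most $4\gamma k$ for (P1) and at most $\kappa(y,y')$ for (P3). For (P2), by~\eqref{eq:codeg} and convexity, it equals
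\[
\frac1{k^2}\sum_{y'\in T}(k-\rho(y,y'))^2\ge\frac k2 .
\]

For (P4), we take $M=1$. In expectation, at least $k$ positions $i$ have both incident arcs regular. Conditionally on this event for $i$, the vertex $\varphi(i)$ is uniform in $S$, so it lies in $N_G(x)\cap N_G(x')$ with probability at least $\alpha$. Given also $(A,A')$ and $\varphi(i)$, the one or two neighbors of $i$ are mapped into $N_G(z)$ with probability at least $\alpha^2/2$. So the expected count in (P4) is at least $2\beta k$.

Each of these $O(k^3)$ quantities is a sum of $2k$ terms in $[0,M]$. Transposing two values of $\sigma$, or changing the pair $(A,A')$ of one block, changes $\varphi$ in at most $4q$ positions, and so changes at most $12q$ terms. Exposing the values of $\sigma$ and then the pairs one at a time therefore gives a martingale with at most $4k$ steps, each bounded by $12qM$. By Azuma's inequality, a deviation of more than $\eta kM$ from the mean has probability at most $2\exp(-\eta^2k/(1152q^2))$. With positive probability no such deviation occurs, and then (P1)--(P4) hold.
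\end{proof}

We now modify $\varphi$ in order to include the prescribed arcs and remove the small sets. Let $x_i\in S$ and $y_i\in T$ be the ends of $e_i$. Since $x_i$ has $\alpha k$ neighbors in $G$ in each of $N^+(y_i)$ and $N^-(y_i)$, we can extend $e_i$ to a path of length $2$ with middle vertex $y_i$ whose ends are adjacent in $G$. We choose these $r$ paths disjoint. Fix an arc $a_i$ of the $i$th cycle of $H$. By at most four transpositions applied to $\varphi$, we obtain a placement $\psi$ that sends the tail and head of $a_i$ to the first and last vertex of the $i$th path. The ends of the arcs $a_i$ are \emph{frozen} from now on.

Call an arc of $H$ \emph{altered} if $\psi$ and $\varphi$ differ on one of its ends.

\begin{claim}\label{claim:repair}
Without changing $\psi$ on the frozen positions, we can ensure that every arc $a$ has $|X_\psi(a)|\ge\gamma k$, that at most $22\gamma k$ arcs are altered, and that every altered arc has $|X_\psi(a)|>\alpha k/2$.
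\end{claim}

\begin{proof}
Call an arc $a$ \emph{bad} if $\psi$ does not map it to an edge of $G$, and either $a$ is altered or $|X_\varphi(a)|<\gamma k$. Initially at most $5\gamma k+16$ arcs are bad. We remove them using at most one transposition each, so $\psi$ and $\varphi$ will never differ in more than $11\gamma k$ positions.

An arc with two frozen ends is mapped to an edge of $G$. So a bad arc has an end $j$ that is not frozen. Let $z=\psi(j)$, and let $x,x'$ be the images under $\psi$ of the neighbors of $j$ (with $x=x'$ if there is only one). As $\beta k>33\gamma k+7$, property (P4) provides a position $i$ that is not frozen, is neither equal nor adjacent to $j$, and is such that $\psi=\varphi$ on $i$ and its neighbors. Exchange $\psi(i)$ and $\psi(j)$. All arcs at $i$ and $j$ are now mapped to edges of $G$, and no other arc is affected. Hence the number of bad arcs decreases. When none is left, the claim holds.
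\end{proof}

For $U\subseteq T$, let $n(U)$ be the number of arcs $a$ with $X_\psi(a)\subseteq U$. We show that
\begin{equation}\label{eq:hall}
n(U)\le|U|-2\qquad\text{whenever }\gamma k\le|U|<2k.
\end{equation}
Suppose first that $|U|>9k/5$. By (P2), a vertex outside $U$ lies in at least $k/3-22\gamma k\ge k/4$ of the sets $X_\psi(a)$. Thus $n(U)\le7k/4$, and~\eqref{eq:hall} holds.

Otherwise $\min\{|U|,2k-|U|\}\ge|U|/9$. Sum (P3) over all $y,y'\in U$. Each unaltered arc counted by $n(U)$ contributes exactly $1$ to this sum. By Claim~\ref{claim:kernel}, there are at most $(1-\beta/9+2\gamma)|U|$ such arcs. Altered arcs are counted only if $|U|>\alpha k/2$, so they add at most $44\gamma|U|/\alpha$. Hence $n(U)\le(1-\beta/10)|U|$, which gives~\eqref{eq:hall}.

Finally, let $I$ be a non-empty set of arcs of $H$ other than $a_1,\dots,a_r$, and put $U=\bigcup_{a\in I}X_\psi(a)$. Then $|U|\ge\gamma k$. If $U\ne T$, then $|U|-r\ge|I|$ by~\eqref{eq:hall}. If $U=T$, the same inequality is trivial. By Hall's theorem, the sets $X_\psi(a)$ of these arcs have distinct representatives in $T\setminus\{y_1,\dots,y_r\}$. Representing each $a_i$ by $y_i$ gives the required cycle-factor.
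\end{proof}

\section{From frames to cycle-factors}\label{sec:frames}

Throughout this section $D$ is extremal. We show that it is enough to find a suitable small family of short cycles.

\subsection{An optimal partition}

Consider partitions of $V(D)$ into \emph{classes} $V_0,V_1,V_2,V_3$, indexed modulo $4$, such that $V_0\cup V_2$ and $V_1\cup V_3$ are the two sides. An arc from $V_i$ to $V_{i+1}$ is \emph{forward}. An arc from $V_{i+1}$ to $V_i$ is \emph{backward of type $i$}. A path or cycle is forward, or backward, if all its arcs are. Classes or types whose indices differ by $2$ are \emph{opposite}. Note that arcs of opposite types are disjoint.

Let $b^+(v)$ and $b^-(v)$ be the numbers of backward arcs leaving and entering $v$, and put $b(v)=(b^+(v)+b^-(v))/2$. A vertex $v\in V_i$ has out-degree $|V_{i+1}|-b^-(v)+b^+(v)$, so
\begin{equation}\label{eq:flow}
b^+(v)-b^-(v)=k-|V_{i+1}|=|V_{i-1}|-k .
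\end{equation}
This has two consequences that we use repeatedly. If $|V_i|=k+\mu$ with $\mu\ge1$, then each vertex of $V_{i-1}\cup V_{i+1}$ is joined to $V_i$ by at least $\mu$ backward arcs. If all classes have size $k$, then $b^+=b^-$ everywhere, so every backward arc lies in a backward cycle and the four types occur equally often.

Write $|V_2|=k+m$ and $|V_3|=k+m'$. We fix a partition that minimizes
\[
\Phi=(\text{number of backward arcs})+(2-4\theta)\,k\,(|m|+|m'|).
\]
Our theorems are invariant under reversing all the arcs. By rotating the indices, and possibly reversing all the arcs while exchanging $V_1$ and $V_3$, we may assume that $m\ge m'\ge0$. A vertex $v$ is \emph{typical} if $b(v)\le\delta k$.

\begin{lemma}\label{lem:partition}
We have $m+m'\le\eps k$, and at most $\delta k$ vertices are not typical. Moreover:
\begin{itemize}
\item[(i)] $b(v)\le(1-\theta)k$ for every vertex $v$;
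\item[(ii)] $b(v)\le\theta k$ if the class of $v$ has more than $k$ vertices;
\item[(iii)] $b(v)+b(v')\le k$ if $v$ and $v'$ lie in opposite classes.
\end{itemize}
\end{lemma}

\begin{proof}
Let $A$ be a set witnessing that $D$ is extremal, and let $x\in A$. Consider the partition with $V_1=N^+(x)$ and $V_3=N^-(x)$, in which $V_0$ has $k$ vertices, at least $(1-\alpha)k$ of them in $A$. It has $\sum_{x'\in V_0}\rho(x,x')\le2\alpha k^2$ backward arcs of type $0$, and equally many of each other type. So the minimum of $\Phi$ is at most $8\alpha k^2=\eps k^2$. For the optimal partition this gives $m+m'\le\eps k$ and $\sum_vb(v)\le\delta^2k^2$, which proves the first sentence.

Moving $v$ to the opposite class changes the number of backward arcs by $2k-4b(v)$. It increases $|m|+|m'|$ by at most $1$, and decreases it by $1$ in the situation of (ii). Exchanging $v$ and $v'$ as in (iii) does not change $|m|+|m'|$. None of these operations decreases $\Phi$, and the three inequalities follow.
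\end{proof}

By~\eqref{eq:flow} and Lemma~\ref{lem:partition}, every vertex has at least $0.9\,\theta k$ forward out-neighbors and at least $0.9\,\theta k$ forward in-neighbors.

\begin{lemma}\label{lem:link}
Let $1\le r\le4$, $a\in V_i$, $a'\in V_{i+r+1}$, and let $Z$ be a set of at most $\theta k/2$ vertices. Suppose that $r\ge2$ or that one of $a,a'$ is typical. Then there is a forward path from $a$ to $a'$ (a cycle if $a=a'$) with exactly $r$ internal vertices, none of them in $Z$.
\end{lemma}

\begin{proof}
Let $r=1$ and suppose that $a$ is typical, the other case being symmetric. All but at most $2\delta k$ vertices of $V_{i+1}$ are out-neighbors of $a$. One of them is an in-neighbor of $a'$ outside $Z$. If $r\ge2$, choose the first $r-1$ internal vertices greedily among the unused typical vertices outside $Z$, and choose the last one as above.
\end{proof}

We call this operation \emph{linking $a$ to $a'$}. When we link, the set $Z$ is always understood to contain the vertices already in use.

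\subsection{Frames}

Let $C$ be a cycle with $n_i$ backward arcs of type $i$. Since $C$ enters and leaves each class equally often, it has $w+n_i$ forward arcs from $V_i$ to $V_{i+1}$, for some integer $w$ independent of $i$. Therefore
\begin{equation}\label{eq:count}
|V(C)\cap V_i|=w+n_i+n_{i-1},\qquad |V(C)|=4w+2(n_0+n_1+n_2+n_3).
\end{equation}
In particular, \emph{a cycle is singly even if and only if it has an odd number of backward arcs}.

Given a set of arcs, or a family of disjoint cycles, with $n_i$ backward arcs of type $i$ in total, we define its \emph{residues} by
\[
r_1=m-m'-n_1+n_3,\qquad r_2=m+m'-n_2+n_0 .
\]
It is \emph{balanced} if $r_1=r_2=0$. If a family of disjoint cycles leaves the set $U_i\subseteq V_i$ uncovered, then~\eqref{eq:count} gives
\begin{equation}\label{eq:residue}
|U_2|-|U_0|=r_1+r_2,\qquad |U_3|-|U_1|=r_2-r_1 .
\end{equation}
Also $|U_0|+|U_2|=|U_1|+|U_3|$. So the family is balanced exactly when the four sets $U_i$ have the same size.

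A \emph{hexagon} is a $6$-cycle with exactly one backward arc, and its \emph{type} is the type of that arc. A \emph{frame} for a list $L=(\ell_1,\dots,\ell_t)$ is a family of disjoint cycles $Q_1,\dots,Q_h,R_1,\dots,R_g$, with $0\le h\le t$ and $g\ge0$, such that:
\begin{itemize}
\item for $i\le h$, the cycle $Q_i$ is a hexagon if $\ell_i$ is singly even, and a $4$-cycle otherwise;
\item for $i>h$, the length $\ell_i$ is divisible by $4$;
\item each $R_j$ is a $4$-cycle containing a forward arc.
\end{itemize}

\begin{lemma}\label{lem:complete}
If $D$ has a balanced frame for $L$ with at most $7\delta k$ vertices, then $D$ has an $L$-cycle-factor with $V(Q_i)\subseteq V(C_i)$ for all $i\le h$. Moreover, one prescribed arc $e$ of $Q_1$ can be kept on $C_1$.
\end{lemma}

\begin{proof}
We first enlarge the family. Suppose that $Q_i=z_0z_1z_2z_3$ is a backward cycle and $\ell_i\ge8$, where $z_0z_1=e$ if $e$ lies on $Q_i$. We replace the arcs $z_1z_2$ and $z_3z_0$ by forward paths with two internal vertices each. These two arcs have opposite types, so the family stays balanced. Next, as long as some vertex that is not typical is uncovered, we link it to itself and add the resulting forward $4$-cycle to the $R_j$.

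We obtain a balanced family of at most $3\delta k$ cycles, each of length at most $8$. It covers at most $18\delta k$ vertices, and all uncovered vertices are typical. Assign these cycles to the indices $1,\dots,t$ so that $Q_i$ goes to $i$, and index $i$ receives at most $\max\{1,\lfloor\ell_i/13\rfloor\}$ cycles. This is possible because these bounds add up to at least $4k/26$.

For each $i$ we now design a pattern for $C_i$. It is a cycle of $\ell_i$ positions. Some positions hold fixed vertices, and the others are \emph{free} and carry a label modulo $4$. If index $i$ received a single cycle of length $\ell_i$, that cycle is the pattern. If it received no cycle, all positions are free and are labeled $0,1,2,3,0,\dots$ in order.

In the remaining case, each cycle assigned to $i$ has a forward arc, and hence at least two by~\eqref{eq:count}. Delete from each of them a forward arc other than $e$. This gives paths $P_1,\dots,P_n$, where $P_j$ starts in some class $V_{p_j+1}$ and ends in $V_{p_j}$. Arrange the paths cyclically. After $P_j$, insert a gap of free positions with consecutive labels $p_j+1,p_j+2,\dots,p_{j+1}$, where $p_{n+1}=p_1$. The first $n-1$ gaps can be given between $2$ and $5$ positions each. The last gap takes all the remaining positions, of which there are at least two. It does end with label $p_1$, because the total number of free positions in the pattern is divisible by $4$ and the labels run consecutively from each gap to the next. For the same reason, the four labels are used equally often.

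Since the family is balanced, there is a bijection from the free positions to the uncovered vertices that sends positions labeled $p$ into $V_p$. Choose one for which the fewest arcs of the patterns fail to be arcs of $D$.

Suppose that some arc fails. It has a free end $j$, with label $p$ say, holding a typical vertex $z$. The neighbors of $j$ hold vertices $a\in V_{p-1}$ and $a'\in V_{p+1}$. At least one of these neighbors is free, so $a$ or $a'$ is typical. Hence at least $0.9\,\theta k-2\delta k$ vertices $z'\in V_p$ satisfy $a\to z'\to a'$. At most $18\delta k$ of them are fixed. At most $4\delta k$ of them are next, in their pattern, to a vertex joined to $z$ by a backward arc. Choose $z'$ of neither kind, and exchange $z$ and $z'$. All arcs at the two positions are now arcs of $D$, which contradicts our choice. So no arc fails, and the patterns form the required cycle-factor.
\end{proof}

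\section{Proofs of Theorems~\ref{theo:rooted} and~\ref{theo:parity}}\label{sec:thm}

Put $c=\min\{\eta,\delta\}$. If $D$ is not extremal, both theorems follow from Lemma~\ref{lem:far}. For Theorem~\ref{theo:rooted}(b), we apply it to two disjoint arcs containing $u$ and $v$.

So we assume that $D$ is extremal, and we keep the notation of Section~\ref{sec:frames}. By Lemma~\ref{lem:complete}, it remains to construct small balanced frames. We first collect the short cycles from which they are made.

\subsection{Short cycles}

\begin{lemma}\label{lem:hex}
Let $Z$ be a set of at most $\theta k/4$ vertices, and let $v\notin Z$.
\begin{itemize}
\item[(i)] Every backward arc of $D-Z$ lies in a hexagon of $D-Z$.
\item[(ii)] If $v$ is typical and $D-Z$ has a backward arc of type $i$, then $D-Z$ has a hexagon of type $i$ through $v$.
\item[(iii)] If $v\in V_i$ is not typical and $|Z|\le6$, then $D-Z$ has hexagons of both types $i-1$ and $i$ through $v$.
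\end{itemize}
\end{lemma}

\begin{proof}
For (i), link the head of the arc to its tail with four internal vertices. For (iii), both $b^+(v)$ and $b^-(v)$ exceed $6$ by~\eqref{eq:flow}, so (i) applies.

For (ii), let $yx$ be the backward arc, with $y\in V_{i+1}$ and $x\in V_i$. If $v\in V_{i+1}$, then either $vx$ is backward and (i) applies to it, or $y\to x\to v$ and we link $v$ to $y$ with three internal vertices. The case $v\in V_i$ is symmetric. If $v\in V_{i+2}\cup V_{i+3}$, we link $x$ to $v$ and $v$ to $y$. One of these paths has one internal vertex and the other has two, which is allowed because $v$ is typical.
\end{proof}

\begin{lemma}\label{lem:hexarc}
If there is at least one backward arc, then every arc $e$ lies in a hexagon $Q$. If moreover $m=0$, then $Q$ can be chosen disjoint from some hexagon of the opposite type.
\end{lemma}

\begin{proof}
We choose the backward arc $f$ of $Q$ and describe the rest of $Q$ by linking. If $e$ is backward, take $f=e$. So let $e=aa'$ be forward, with $a\in V_i$. If a backward arc enters $a$ or leaves $a'$, let $f$ be such an arc. Then $e$ and $f$ form a path of length $2$ inside $V_i\cup V_{i+1}$, which we close by linking with three internal vertices.

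Otherwise $b^-(a)=b^+(a')=0$. By~\eqref{eq:flow}, the vertices $a$ and $a'$ are typical, and both $V_{i+2}$ and $V_{i+3}$ have at least $k$ vertices. Whether one of these classes has more than $k$ vertices or all classes have size $k$, the remarks after~\eqref{eq:flow} provide a backward arc $f=yx$ of type $i+2$. We link $x$ to $a$ and $a'$ to $y$, with one internal vertex each.

Now let $m=0$, and so $m'=0$. There is a backward arc $f'$ of the type opposite to that of $f$. It is disjoint from $f$ and from $e$: either $e$ joins the same two classes as $f$, or no backward arc meets $e$. So we can build $Q$ avoiding $f'$, and then apply Lemma~\ref{lem:hex}(i) to $f'$.
\end{proof}

Among the $4$-cycles with exactly two backward arcs, we call \emph{squares of type $j$} those in which both have type $j$, and \emph{kites} those in which the types are $1$ and $2$. Adding a kite to a frame lowers both residues by $1$. A square of type $j\in\{1,2\}$ lowers $r_j$ by $2$, and a square of type $3$ raises $r_1$ by $2$.

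\begin{lemma}\label{lem:square}
Suppose that $|V_i|=k+\mu$ with $\mu\ge1$, and let $|Z|\le40\mu$. Then $D-Z$ has squares of both types $i-1$ and $i$.
\end{lemma}

\begin{proof}
Let $V'$ be $V_{i-1}$ or $V_{i+1}$. Let $\Gamma$ be the undirected graph formed by the backward arcs between $V_i$ and $V'$. In $\Gamma$, the vertices of $V'$ have degree at least $\mu$, and those of $V_i$ have degree at most $2\theta k$ by Lemma~\ref{lem:partition}(ii). So at most $80\theta k$ vertices of $V'$ have all their neighbors in $Z$. Hence the set $Y$ of vertices of $V'\setminus Z$ with a neighbor in $\Gamma-Z$ has size at least $k/2$.

Choose $y\in Y$ of minimum degree in $\Gamma-Z$, a neighbor $x\notin Z$ of $y$, and a vertex $y'\in Y$ not adjacent to $x$. By the choice of $y$, the vertex $y'$ has a neighbor $x'\notin Z$ that is not adjacent to $y$. The four vertices $x,y,x',y'$ induce a square.
\end{proof}

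\begin{lemma}\label{lem:kite}
Suppose that $m\ge1$, and let $Z$ have at most two vertices on each side. Then $D-Z$ has a kite.
\end{lemma}

\begin{proof}
We may assume that $\sum_{y\in Z\cap V_3}b(y)\le k/2$. Indeed, for $m'\ge1$ this follows from Lemma~\ref{lem:partition}(ii). For $m'=0$, Lemma~\ref{lem:partition}(iii) shows that it holds for $V_3$ or for $V_1$. In that case we are free to reverse all the arcs and exchange $V_1$ and $V_3$, which maps kites to kites.

Let $Y$ be the set of vertices of $V_2$ that receive no backward arc from outside $Z$. At most $k/2+\eps k$ backward arcs enter $Y$. By~\eqref{eq:flow} we have $b^+\le b^-$ on $V_2$, so at most as many leave $Y$. At most $4\theta k$ backward arcs leave $Z\cap V_2$. On the other hand, every vertex of $V_1$ receives a backward arc. So there is a backward arc $xy'$ with $x\in V_2\setminus(Y\cup Z)$ and with $y'\in V_1\setminus Z$ typical. As $x\notin Y$, there is a backward arc $yx$ with $y\notin Z$. Linking $y'$ to $y$ with one internal vertex gives a kite.
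\end{proof}

\begin{lemma}\label{lem:balance}
Suppose that $m\ge1$. Consider a frame whose residues are both even, with $r_2\ge0$, and assume that one of the following holds:
\begin{itemize}
\item[(i)] $r_1\ge0$ and the frame has at most $12m$ vertices;
\item[(ii)] $r_1=-2$, $m'\ge1$ and the frame has at most $12$ vertices.
\end{itemize}
Then adding squares gives a balanced frame with at most $40m$ vertices.
\end{lemma}

\begin{proof}
By~\eqref{eq:residue}, the sum $r_1+r_2$ is at most $2m$ plus half the number of vertices of the frame. In case (i), we add $r_1/2$ squares of type $1$ and $r_2/2$ squares of type $2$, for a total of at most $28m$ vertices. In case (ii), we add one square of type $3$ and then $r_2/2\le m+4$ squares of type $2$, for a total of at most $36m$ vertices. Lemma~\ref{lem:square}, applied to $V_3$ or $V_2$, supplies these squares one after another.
\end{proof}

\subsection{Theorem~\ref{theo:rooted}, Case A: $m\ge1$}

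We construct a frame with at most $12$ vertices in which $Q_1$ contains $e$, or $Q_1$ and $Q_2$ contain $u$ and $v$ respectively. Its residues will be even, with $r_2\ge0$ and $r_1\ge-2$, and with $r_1\ge0$ if $m'=0$. Lemmas~\ref{lem:balance} and~\ref{lem:complete} then finish the proof. Note that $\ell_1\equiv\ell_2\pmod4$.

\paragraph*{Case 1: $\ell_1$ is divisible by $4$.}
Suppose first that we are given two vertices $u,v$ or a forward arc $e$. If $m+m'$ is odd, take a kite $R_1$ avoiding them, by Lemma~\ref{lem:kite}. By linking, add disjoint forward $4$-cycles $Q_1$ through $u$ and $Q_2$ through $v$, or a forward $4$-cycle $Q_1$ through $e$. Both residues are even and non-negative.

Now let $e$ be backward. If $m'\ge1$, let $Q_1$ be any $4$-cycle through $e$. It has at most two backward arcs of each type, so $r_2\ge0$ and $r_1\ge-2$. If $m'=0$, the end $x$ of $e$ in $V_0\cup V_2$ satisfies $b^+(x)=b^-(x)$. So $e$ lies in a backward path of length $2$ with middle vertex $x$, and we let $Q_1$ be a $4$-cycle containing this path. It has one vertex in $V_1$ and one in $V_3$, and hence at most one backward arc of each type. Thus $r_1,r_2\ge m-1\ge0$.

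In both situations $Q_1$ has an even number of backward arcs, so $r_1\equiv r_2\pmod2$. If the residues are odd, we add a kite disjoint from $Q_1$.

\paragraph*{Case 2: $\ell_1$ is singly even.}
Let $|Z|\le6$ and $z\notin Z$. Then $D-Z$ has a hexagon of odd type and a hexagon of even type through $z$. This is Lemma~\ref{lem:hex}(iii) if $z$ is not typical. If $z$ is typical, it follows from Lemma~\ref{lem:hex}(ii), since Lemma~\ref{lem:square} provides backward arcs of types $1$ and $2$ in $D-Z$.

For (b), let $Q_1$ be a hexagon through $u$ avoiding $v$. For (a), let $Q_1$ be a hexagon through $e$, given by Lemma~\ref{lem:hexarc}, and let $v$ be any vertex outside $Q_1$. The residues of $Q_1$ satisfy $r_2\ge0$ and $r_1\ge-1$, with $r_1\ge0$ if $m'=0$. Exactly one of them, say $r_j$, is odd. Choose a hexagon $Q_2$ through $v$, disjoint from $Q_1$, whose type has the parity of $j$. Adding $Q_2$ changes $r_j$ by $\pm1$ and leaves the other residue unchanged, so the frame is as required.

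\subsection{Theorem~\ref{theo:rooted}, Case B: $m=0$}

Here all classes have size $k$. Let $B$ be the digraph formed by the backward arcs, in which $b^+=b^-=b$. We construct a balanced frame directly, using the following observation.
\begin{quote}
$(*)$ If $aza'$ is a backward path, then some vertex $z'$ in the class of $z$ satisfies $a'\to z'\to a$, both arcs being forward.
\end{quote}
Indeed, the vertices of that class that fail are the out-neighbors of $a$ and the in-neighbors of $a'$ in $B$. The vertex $z$ is of both kinds. So at most $b(a)+b(a')-1$ vertices fail, and this is less than $k$ by Lemma~\ref{lem:partition}(iii).

\paragraph*{Case 1: $\ell_1$ is divisible by $4$.}
If we are given two vertices or a forward arc, forward $4$-cycles through them form a balanced frame. If $e$ lies in a backward $4$-cycle, this cycle alone is a balanced frame. So let $e=z_0z_1$ be a backward arc lying in no $4$-cycle of $B$. Rename the classes $W_0,\dots,W_3$ so that the arcs of $B$ go from $W_j$ to $W_{j+1}$ and $z_0\in W_0$.

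Suppose that $B$ contains two disjoint paths of length $2$ whose middle vertices lie in opposite classes, and that one of them contains $e$. Close each path by $(*)$. The two resulting $4$-cycles are disjoint, since each path meets the class of its middle vertex and avoids the opposite class. Together they have one backward arc of each type, so they form a balanced frame. We may thus assume that no such paths exist.

Let $z_2$ be an out-neighbor of $z_1$ in $B$. By our assumption, every path $p_2p_3p_0$ of $B$ with $p_3\in W_3$ has $p_2=z_2$ or $p_0=z_0$. Hence $b\le1$ on $W_3$. By the symmetric argument, starting from an in-neighbor of $z_0$, we get $b\le1$ on $W_2$. So $z_2$ has a unique out-neighbor $z_3$ in $B$, and every other vertex of $W_3$ that is not isolated in $B$ sends its backward arc to $z_0$.

If $z_1$ had a second out-neighbor in $B$, that vertex would send a backward arc to $W_3\setminus\{z_3\}$, and $e$ would lie in a $4$-cycle of $B$. So $b(z_1)=1$, and symmetrically $b(z_0)=1$. It follows that at most two backward arcs leave $W_3$, and so $B$ has at most eight arcs. The arc $e$ lies in a cycle of $B$, whose length is a multiple of $4$ other than $4$. Therefore the arcs of $B$ form a single cycle $z_0z_1\dots z_7$. Now $Q_1=z_0z_1z_4z_5$ and $R_1=z_2z_3z_6z_7$ are squares of opposite types, and they form a balanced frame.

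\paragraph*{Case 2: $\ell_1$ is singly even.}
As $D$ is not isomorphic to $F_{4k}$, there are backward arcs, and all four types occur. Two disjoint hexagons of opposite types form a balanced frame. So (a) follows from Lemma~\ref{lem:hexarc}, and we turn to (b).

Suppose first that $u$ and $v$ are both typical. Take a cycle of $B$ and three consecutive arcs on it, chosen so that the middle one joins $u$ and $v$ if some arc of the cycle does. The two outer arcs have opposite types, and neither contains both $u$ and $v$. So we can name them $f$ and $f'$ in such a way that $v$ is not on $f$ and $u$ is not on $f'$. Lemma~\ref{lem:hex}(ii) gives a hexagon $Q_1$ through $u$, of the type of $f$, avoiding $v$ and the ends of $f'$. It then gives a hexagon $Q_2$ through $v$, of the type of $f'$, avoiding $Q_1$.

Otherwise we may assume by symmetry that $u\in V_i$ is not typical. It is enough to find a hexagon $Q_2$ through $v$ of type $i+1$ or $i+2$ avoiding $u$, since Lemma~\ref{lem:hex}(iii) then gives a disjoint hexagon $Q_1$ of the opposite type through $u$. If $v$ is typical, apply Lemma~\ref{lem:hex}(ii) to a backward arc of type $i+2$, which cannot contain $u$. If $v$ is not typical and $v\notin V_i$, apply Lemma~\ref{lem:hex}(iii). Finally, if $v\in V_i$ is not typical, take a backward path $vyx$. Its arc $yx$ has type $i+2$. By $(*)$, there is a forward path $xy'v$. Linking $v$ to $y$ with two internal vertices, avoiding $u$, completes a hexagon $Q_2$ as required.

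This finishes the proof of Theorem~\ref{theo:rooted}.\qed

\subsection{Theorem~\ref{theo:parity} and Corollary~\ref{cor:lists}}

\begin{proof}[Proof of Theorem~\ref{theo:parity}]
The condition is clearly necessary. For the converse, put $s=s(L)$ and order $L$ so that its singly even entries come first.

\emph{Suppose that $s\le2m$.} If $m=0$, the empty frame is balanced. If $m\ge1$ and $s=0$, apply Lemma~\ref{lem:balance} to a single kite or to the empty frame, according as $m+m'$ is odd or even. If $s\ge2$, start from $(s_1,s_2)=(m-m',m+m')$, and repeatedly subtract $2$ from an entry that is at least $2$, until $s_1+s_2=s$. Lemmas~\ref{lem:square} and~\ref{lem:hex}(i) give, one after another, $s$ disjoint hexagons of which $s_j$ have type $j$. They form a frame with at most $12m$ vertices and with even non-negative residues, so Lemma~\ref{lem:balance} applies. In all cases Lemma~\ref{lem:complete} concludes.

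\emph{Suppose that $s>2m$.} Take a cycle-factor with at least $s$ singly even cycles. It is balanced by~\eqref{eq:residue}, and it stays balanced when we discard its backward cycles. The remaining backward arcs form disjoint paths. Each singly even cycle contains one such path of odd length. So there is a balanced set $N$ of backward arcs that forms disjoint paths, at least $s$ of which have odd length. Choose such a set $N$ of minimum size. Note that deleting two arcs of opposite types keeps $N$ balanced.

No path of $N$ has three or more arcs. Otherwise we could delete its first and third arcs, leaving its second arc as a path of odd length.

If $N$ contained no two arcs of opposite types, then balance would give $|N|=(m+m')+(m-m')=2m<s$, which is impossible. So $N$ contains arcs $f$ and $f'$ of opposite types. A path of $N$ with two arcs would contain an arc whose type is opposite to that of $f$ or of $f'$. Deleting that pair of arcs would create one path of odd length and destroy at most one, against minimality.

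Hence $N$ consists of disjoint arcs. Balance implies that $|N|$ is even. If $|N|>s$ we could delete $f$ and $f'$, so $|N|=s$. By Lemma~\ref{lem:hex}(i), the arcs of $N$ extend one after another to disjoint hexagons. These form a balanced frame with $6s\le6\delta k$ vertices, and Lemma~\ref{lem:complete} concludes.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lists}]
Every regular bipartite tournament has a cycle-factor, by Hall's theorem applied to the arcs in each direction. So the case $s(L)=0$ follows from Theorem~\ref{theo:parity}. The case $s(L)=2$ follows from Theorem~\ref{theo:rooted} after reordering $L$.

For the converse, let $F'_{4k}$ be obtained from $F_{4k}$ by reversing one $4$-cycle. It is $k$-regular and contains a $6$-cycle, so it is not isomorphic to $F_{4k}$. With respect to the four classes of $F_{4k}$, its only backward arcs are the four reversed ones. By~\eqref{eq:count}, each singly even cycle uses one of them, and hence uses at least two vertices of the reversed cycle. So $F'_{4k}$ has no three disjoint singly even cycles, and no $L$-cycle-factor with $s(L)>2$.
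\end{proof}

\section{Concluding remarks}\label{sec:cr}

The digraph $F'_{4k}$ also explains why, in Theorem~\ref{theo:rooted}, the prescribed arc or vertices go to the singly even cycles when there are any. Two such cycles use all four vertices of the reversed $4$-cycle, so none of these vertices can be sent to a third cycle.

Our value of $k_0$ is effective but very large, and we have not been able to remove it. Some lower bound on $k$ is needed in Theorem~\ref{theo:rooted}(b). Indeed, let $k=2$ and let $x_i$ have out-neighbors $y_i$ and $y_{i+1}$, with indices modulo $4$. Then $X(x_{i+1},x_i)=X(x_{i+2},x_{i+3})=\{y_{i+2}\}$, so $x_0$ and $x_2$ lie on the same cycle in every $(4,4)$-cycle-factor. The conjectures of~\cite{ZMS94} are stated for $k\ge3$, and only finitely many values of $k$ now remain open for them. Without prescribed vertices, we know of no small exception.

\begin{conjecture}
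Corollary~\ref{cor:lists} holds for every $k\ge2$. Moreover, every regular bipartite tournament can be partitioned into cycles of length $4$.
\end{conjecture}

The bound $s(L)\le ck$ in Theorem~\ref{theo:parity} is used because both parts of the proof treat singly even cycles as a small perturbation. A list can have up to $2k/3$ singly even entries, and we do not know what happens in the rest of this range.

\begin{problem}
Does Theorem~\ref{theo:parity} remain true with no restriction on $s(L)$?
\end{problem}

\end{document}
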